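\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Co}{\mathcal C}
\newcommand{\Tr}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Simplicity of $p$-Convolution Algebras]{Simplicity and the Dixmier Property for Algebras of $p$-Convolution Operators}
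\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a discrete group, and let $1<p<\infty$ with $p\neq 2$. We show that the algebra $CV_p(G)$ of all $p$-convolution operators is algebraically simple, with a unique trace, whenever $G$ is C*-simple. In fact $G$ is C*-simple exactly when every $p$-convolution operator can be averaged to a scalar, in operator norm, by conjugating with elements of $G$. For $p=2$ this averaging fails even for free groups. We list all ideals of $CV_p(G)$ when $G$ is C*-simple modulo a finite normal subgroup. In the other direction, simplicity of $CV_p(G)$ forces every normal subgroup of $G$ to be ICC, so that, unlike $vN(G)$, this algebra can be weak*-simple without being simple. For a linear group in characteristic zero, $CV_p(G)$ is simple if and only if the amenable radical of $G$ is trivial.
\end{abstract}

\maketitle

\section{Introduction}

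For a discrete group $G$ and $1<p<\infty$, the bounded operators on $\ell^p(G)$ that commute with all right translations form a Banach algebra $CV_p(G)$. It contains the left translations $\lambda_p(t)$, whose linear span has norm closure $PF_p(G)$ and weak*-closure $PM_p(G)$. It also carries a canonical trace, $\tau(T)=(T\delta_e)(e)$. For $p=2$ we have $PF_2(G)=C^*_r(G)$ and $PM_2(G)=CV_2(G)=vN(G)$. This article asks when $CV_p(G)$ is simple.

For $p=2$ the answer is classical. If $G$ is ICC then $vN(G)$ is a finite factor, and by Dixmier's theorem \cite{Di} the norm-closed convex hull of the unitary orbit of any element $T$ contains $\tau(T)\id$. Consequently $vN(G)$ has no non-trivial ideals of any kind. Two partial analogues are known for other values of $p$. White \cite{W} proved that $CV_p(G)$ has no non-trivial \textit{weak*-closed} ideals if and only if $G$ is ICC. Phillips \cite{Ph}, extending work of Hejazian and Pooya \cite{HP} on Powers groups, proved that the \textit{subalgebra} $PF_p(G)$ is simple whenever $G$ is C*-simple, that is, whenever $C^*_r(G)$ is simple. Neither result decides whether $CV_p(G)$ or $PM_p(G)$ is simple, and we are not aware of any earlier example with $p\neq2$ and $G \neq \{e\}$ in which they are.

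An obvious difficulty is the lack of unitaries. For $p\neq 2$ the only invertible isometries in $CV_p(G)$ are the unimodular multiples of translations (see \cite{GT}), and already in $vN(G)$ the translations are too few for Dixmier's theorem (Proposition \ref{p2}). Our main result is that for $p\neq 2$ they suffice, precisely for the C*-simple groups.

\begin{theorem}\label{thm1}
Let $G$ be a group, and let $1<p<\infty$ with $p\neq 2$. The following are equivalent.
\begin{enumerate}
\item[\rm (i)] $G$ is C*-simple.
\item[\rm (ii)] For every $T\in CV_p(G)$, the norm-closed convex hull of $\{\lambda_p(t)T\lambda_p(t)^{-1}:t\in G\}$ contains $\tau(T)\id$.
\end{enumerate}
When they hold, every norm-closed algebra $\A$ with $PF_p(G)\subset\A\subset CV_p(G)$ is simple, and every bounded trace on $\A$ is a multiple of $\tau$. In particular $CV_p(G)$ and $PM_p(G)$ are simple.
\end{theorem}

\begin{proof}
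Theorem \ref{dixmier} with $N=\{e\}$ shows that (i) implies (ii), and Proposition \ref{converse} gives the converse. Simplicity is the case $N=\{e\}$ of Theorem \ref{thm2}. A bounded trace is constant on the closed convex hull in (ii), which gives the last claim.
\end{proof}

No approximation property is assumed, and the proof does not need to know whether $PM_p(G)=CV_p(G)$. As an application, we show that every derivation of either algebra is inner when $G$ is C*-simple (Proposition \ref{deriv}). This is the analogue of the Kadison--Sakai theorem.

The method tolerates a finite normal subgroup $N$, and it then describes all ideals. For $\Omega\subset\widehat N$, let $z_\Omega\in\ell^1(N)$ be the sum of the minimal central idempotents belonging to the representations in $\Omega$.

\begin{theorem}\label{thm2}
Let $1<p<\infty$ with $p\neq2$. Suppose that $G$ has a finite normal subgroup $N$ such that $G/N$ is C*-simple, and let $\A$ be a norm-closed algebra with $PF_p(G)\subset\A\subset CV_p(G)$. Then the two-sided ideals of $\A$, closed or not, are exactly the sets
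$$\A\,\lambda_p(z_\Omega),$$
where $\Omega$ runs over the $G$-invariant subsets of $\widehat N$.
\end{theorem}

This covers all non-elementary hyperbolic groups and the groups $SL_n(\Z)$ (see \cite{BKKO,DGO}). It may be compared with White's description of the weak*-closed ideals of $\ell^1(G)$ for groups with finite $FC$-centre \cite[Theorem 1.3]{W}.

The case $p=2$ might suggest that the ICC condition is enough for simplicity. It is not.

\begin{theorem}\label{thm3}
Let $G$ be a group, and let $1<p<\infty$ with $p\neq2$.
\begin{enumerate}
\item[\rm (i)] If $CV_p(G)$ is simple, then every normal subgroup of $G$ is an ICC group.
\item[\rm (ii)] Suppose that $G$ is linear over a field of characteristic zero, and let $R$ be its amenable radical. Then $CV_p(G)$ is simple if and only if $R=\{e\}$. Moreover, all norm-closed ideals of $CV_p(G)$ are weak*-closed if and only if $R$ is finite.
\end{enumerate}
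\end{theorem}

For example, $\Z\wr\Z$ and $\Z^2\rtimes SL_2(\Z)$ are ICC groups with non-trivial abelian normal subgroups. Their $p$-convolution algebras are weak*-simple for every $p$, but simple only for $p=2$. We leave open whether simplicity of $CV_p(G)$, for some $p\neq 2$, implies C*-simplicity for an arbitrary group $G$.

Section 2 collects notation and the results that we quote, and ends with an outline of the main argument. Section 3 contains the key estimate, which holds for all groups. In Section 4 we combine it with boundary actions to obtain Theorems \ref{thm1} and \ref{thm2}. Section 5 constructs proper ideals and proves Theorem \ref{thm3}.

\section{Notation and Preliminary Remarks}

\subsection{General Notation and Group Theory}

Groups are discrete, scalars are complex, and ideals are two-sided. We write $p'$ for the exponent conjugate to $p$, and $\langle\xi,\eta\rangle=\sum_g\xi(g)\eta(g)$ for the bilinear pairing. Inner products are written $(\cdot\,|\,\cdot)$ and are linear in the first variable. For $D\subset G$, the operator of multiplication by the indicator function $\one_D$ is denoted by $P_D$. The finitely supported functions on $G$ form the space $c_{00}(G)$. For a function $f$ on $G$ and $t\in G$ we put $f^t=\delta_t*f*\delta_{t^{-1}}$ and $\check f(g)=f(g^{-1})$. The symbol $\E$ always denotes an average over a finite probability space.

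A group is \textit{ICC} if $\{e\}$ is its only finite conjugacy class. It is an \textit{$FC$-group} if all of its conjugacy classes are finite. In any group $M$, the union $FC(M)$ of the finite conjugacy classes is a characteristic subgroup, and is an $FC$-group. A finitely generated $FC$-group has centre of finite index, so all $FC$-groups are amenable. The \textit{amenable radical} of $G$ is its largest amenable normal subgroup. A \textit{F{\o}lner net} in an amenable group $A$ is a net of non-empty finite sets $\Phi_j\subset A$ with $|a\Phi_j\cap\Phi_j|/|\Phi_j|\to1$ for all $a\in A$.

\subsection{Boundaries and C*-Simplicity}

A non-empty compact Hausdorff $G$-space $X$ is a \textit{$G$-boundary} if, for every Radon probability measure $m$ on $X$, the weak*-closure of the orbit $Gm$ contains all point masses. We need the following theorem of Kalantar and Kennedy \cite{KK}; see also \cite[Theorem 3.1]{BKKO}.

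\begin{theorem}\label{kk}
A group $G$ is C*-simple if and only if it acts freely on some $G$-boundary.
\end{theorem}

For Theorem \ref{thm3}(ii) we also use two facts about linear groups. A linear group with trivial amenable radical is C*-simple \cite[Theorem 1.6]{BKKO}. An amenable linear group in characteristic zero is virtually solvable, by the Tits alternative \cite{Ti}.

\subsection{Convolution Operators on Groups}

Let $1<p<\infty$ and $T\in CV_p(G)$. We call $\alpha=T\delta_e$ the \textit{kernel} of $T$. It determines $T$, because
\begin{equation}\label{matrix}
\langle T\delta_s,\delta_t\rangle=\alpha(ts^{-1})\qquad(s,t\in G).
\end{equation}
Thus $\tau(T)$ is the common value of the diagonal entries of $T$. If $T\neq0$, then $\tau(\lambda_p(s)T)\neq0$ for some $s\in G$.

The transpose $T'$ belongs to $CV_{p'}(G)$ and has kernel $\check\alpha$. Hence $\alpha\in\ell^p(G)\cap\ell^{p'}(G)\subset\ell^2(G)$. If $S$ has kernel $\beta$, then $\tau(ST)=\langle\alpha,\check\beta\rangle=\tau(TS)$, so $\tau$ is indeed a trace.

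We write $T^t=\lambda_p(t)T\lambda_p(t)^{-1}$; this operator has kernel $\alpha^t$. Let
$$\Co(T)=\operatorname{conv}\{T^t:t\in G\},$$
and let $\overline{\Co(T)}$ be the \textit{norm} closure of this set. Every $S\in\Co(T)$ satisfies
$$\|S\|\leq\|T\|,\qquad \tau(S)=\tau(T),\qquad \Co(S)\subset\Co(T).$$
Transposition is an isometric anti-isomorphism of $CV_p(G)$ onto $CV_{p'}(G)$, with $\lambda_p(t)'=\lambda_{p'}(t^{-1})$ and $(T^t)'=(T')^t$. This will let us assume that $p<2$.

In Section 5 we use the theorem of Marcinkiewicz and Zygmund \cite{MZ} that an operator on $\ell^p$ extends, with the same norm, to functions with values in a Hilbert space $H$. By \eqref{matrix}, it gives
\begin{equation}\label{mz}
\Big|\sum_{s,t\in G}\alpha(ts^{-1})\,(f(s)\,|\,h(t))\Big|
\leq\|T\|\Big(\sum_{s}\|f(s)\|^p\Big)^{1/p}\Big(\sum_{t}\|h(t)\|^{p'}\Big)^{1/p'}
\end{equation}
for all finitely supported $f,h\colon G\to H$.

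\subsection{Remarks on the Proof of Theorem \ref{thm1}}

Averaging over conjugates by group elements goes back to Powers \cite{Po}. Haagerup \cite{Ha} and Kennedy \cite{Ke} showed that it works in $C^*_r(G)$ for every C*-simple group, and Phillips \cite{Ph} transferred it to $PF_p(G)$ by interpolation. These arguments treat finitely supported kernels and then pass to norm limits, so they do not reach beyond $PF_p(G)$. White's fixed point argument \cite[Proposition 3.1]{W} applies to all of $CV_p(G)$, but it produces only weak* limits.

A proof of Theorem \ref{thm1} has to use the hypothesis $p\neq2$, as the following elementary observation shows.

\begin{proposition}\label{p2}
Let $G$ be a countably infinite ICC group. There is a projection $Q\in vN(G)$ such that $\|S-\tau(Q)\id\|\geq1/2$ for all $S\in\Co(Q)$.
\end{proposition}

\begin{proof}
Write $G$ as an increasing union of finite sets $F_k$ $(k\geq1)$. Since $vN(G)$ is a factor of type $\mathrm{II}_1$, it contains non-zero projections $Q_k$ with $|F_k|\,\tau(Q_k)\leq2^{-k-1}$. Let $Q$ be the supremum of the projections $Q_k^{t^{-1}}$, for $k\geq1$ and $t\in F_k$. Then $\tau(Q)\leq1/2$, and $Q^t\geq Q_k$ for $t\in F_k$. So each $S\in\Co(Q)$ satisfies $SQ_k=Q_k$ for all large $k$.
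\end{proof}

Our proof has two steps. The boundary action reduces the problem to bounding $P_DSP_D$, where $S\in\Co(T)$ and $D$ is a very sparse subset of $G$. This step is a version of Powers' argument, and works for every $p$.

The new step shows that these compressions can be made small when $\tau(T)=0$. If they could not, we could choose test vectors on sparser and sparser sets and convolve them together. This gives $n$ unit vectors with \textit{the same modulus}, whose images under $T$ have substantial parts on $n$ \textit{disjoint} sets. A random signed sum of the vectors has norm at most about $n^{1/2}$, while its image has norm at least of order $n^{1/p}$. For $p<2$ this is impossible.

Playing overlap against disjointness through random signs is familiar from Fefferman's work on the ball multiplier \cite{F}. Here the required configuration of vectors is built from the operator $T$ itself.

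\section{Compressions to Separated Sets}

In this section $G$ is an arbitrary group.

\begin{definition}
Let $F\subset G$ be finite and non-empty. A set $D\subset G$ is \textit{$F$-separated} if the multiplication map $F\times D\to G$ is injective. For $T\in CV_p(G)$ we define
$$\|T\|_F=\sup\{\|P_DTP_D\|: D\text{ is $F$-separated}\},\qquad \nu(T)=\inf_F\|T\|_F.$$
\end{definition}

If the kernel of $T$ is finitely supported and $\tau(T)=0$, then $\|T\|_F=0$ for large $F$. We look for a substitute that holds for every kernel. The first lemma is the source of the exponent $1/2$.

\begin{lemma}\label{signs}
Let $1<p\leq2$, let $T\in\B(\ell^p(G))$, and let $u\geq0$ be a unit vector of $\ell^p(G)$. Suppose that $f_1,\ldots,f_n$ satisfy $|f_k|=u$, and that $h_1,\ldots,h_n$ are disjointly supported elements of the unit ball of $\ell^{p'}(G)$. Then
$$\Big|\sum_{k=1}^n\langle Tf_k,h_k\rangle\Big|\leq n^{1/2+1/p'}\|T\|.$$
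\end{lemma}

\begin{proof}
Let $r_1,\ldots,r_n$ be independent uniform signs. Then
$$\sum_k\langle Tf_k,h_k\rangle=\E\Big\langle T\sum_kr_kf_k,\ \sum_kr_kh_k\Big\rangle.$$
By disjointness, $\|\sum_kr_kh_k\|_{p'}\leq n^{1/p'}$. Since $p\leq2$, we also have
$$\Big(\E\Big\|\sum_kr_kf_k\Big\|_p\Big)^p\leq\sum_{g\in G}\E\Big|\sum_kr_kf_k(g)\Big|^p
\leq\sum_{g\in G}\Big(\sum_k|f_k(g)|^2\Big)^{p/2}=n^{p/2}.$$
The estimate follows.
\end{proof}

The second lemma is the usual decoupling argument for matrices with zero diagonal, as used by Bourgain and Tzafriri \cite{BT}.

\begin{lemma}\label{decouple}
Let $1<p<\infty$, and let $S\in CV_p(G)$ satisfy $\tau(S)=0$ and $\|S\|_F>4c>0$. Then there are $\xi,\eta\in c_{00}(G)$ with disjoint supports such that $\supp\xi\cup\supp\eta$ is $F$-separated, and
$$\|\xi\|_p=1,\qquad\|\eta\|_{p'}\leq1,\qquad\re\langle S\xi,\eta\rangle>c.$$
\end{lemma}

\begin{proof}
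Subsets of $F$-separated sets are $F$-separated. We can therefore find a finite $F$-separated set $D$, and functions $\xi_0,\eta_0$ supported in $D$, with $\|\xi_0\|_p\leq1$, $\|\eta_0\|_{p'}\leq1$ and $\re\langle S\xi_0,\eta_0\rangle>4c$.

Choose a subset $Y\subset D$ uniformly at random. For distinct $s,t\in D$, the event that $s\in Y$ and $t\notin Y$ has probability $1/4$. As the diagonal entries of $S$ vanish,
$$\E\langle SP_Y\xi_0,P_{D\setminus Y}\eta_0\rangle=\tfrac14\langle S\xi_0,\eta_0\rangle.$$
Hence $\re\langle SP_Y\xi_0,P_{D\setminus Y}\eta_0\rangle>c$ for some $Y$. Take $\xi=P_Y\xi_0/\|P_Y\xi_0\|_p$ and $\eta=P_{D\setminus Y}\eta_0$.
\end{proof}

\begin{theorem}\label{key}
Let $G$ be a group, let $1<p<\infty$ with $p\neq2$, and let $T\in CV_p(G)$ satisfy $\tau(T)=0$. Then
$$\inf\{\nu(S):S\in\Co(T)\}=0.$$
\end{theorem}

\begin{proof}
Transposition preserves $\nu$, so we may assume that $p<2$. Suppose that there is $c>0$ with $\nu(S)>4c$ for every $S\in\Co(T)$. Fix $n\in\N$.

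\vskip 2mm
\underline{Step 1: Choosing test vectors.}
We define finite sets $F_k\subset G$, and probability measures $w_k$ supported in $F_k$, by recursion. Start with $F_1=\{e\}$ and $w_1=\delta_e$. Given $F_k$ and $w_k$, where $k\leq n$, put
$$S_k=\sum_{x\in F_k}w_k(x)\,\lambda_p(x)^{-1}T\lambda_p(x)\in\Co(T).$$
Then $\tau(S_k)=0$ and $\|S_k\|_{F_k}>4c$. Lemma \ref{decouple} gives disjointly supported $\xi_k,\eta_k\in c_{00}(G)$ such that $D_k:=\supp\xi_k\cup\supp\eta_k$ is $F_k$-separated, and
\begin{equation}\label{test}
\|\xi_k\|_p=1,\qquad\|\eta_k\|_{p'}\leq1,\qquad\re\langle S_k\xi_k,\eta_k\rangle>c.
\end{equation}
Now put
$$F_{k+1}=F_kD_k,\qquad w_{k+1}=w_k*|\xi_k|^p.$$

Each multiplication map $F_k\times D_k\to F_{k+1}$ is a bijection. By induction, the map
\begin{equation}\label{product}
D_1\times\cdots\times D_n\to G,\qquad(d_1,\ldots,d_n)\mapsto d_1\cdots d_n,
\end{equation}
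is injective. In particular, if $\phi_j$ is supported in $D_j$ for each $j$, then $\phi_1*\cdots*\phi_n$ takes the value $\phi_1(d_1)\cdots\phi_n(d_n)$ at $d_1\cdots d_n$, and vanishes outside $F_{n+1}$.

\vskip 2mm
\underline{Step 2: Spreading the test vectors over $F_{n+1}$.}
Fix $k\leq n$. Let $E_k=D_{k+1}\cdots D_n$, and let $v_k=|\xi_{k+1}|^p*\cdots*|\xi_n|^p$, a probability measure supported in $E_k$. For $k=n$ this means $E_n=\{e\}$ and $v_n=\delta_e$. Given signs $\sigma\colon F_k\times E_k\to\{-1,1\}$, define
\begin{align*}
f_k^\sigma&=\sum_{x\in F_k}\sum_{y\in E_k}\sigma(x,y)\,\big(w_k(x)v_k(y)\big)^{1/p}\ \delta_x*\xi_k*\delta_y,\\
h_k^\sigma&=\sum_{x\in F_k}\sum_{y\in E_k}\sigma(x,y)\,\big(w_k(x)v_k(y)\big)^{1/p'}\ \delta_x*\eta_k*\delta_y.
\end{align*}
Averaging over all choices of $\sigma$ removes the cross terms in $\langle Tf_k^\sigma,h_k^\sigma\rangle$. Since $T$ commutes with right translations, we obtain
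\begin{align*}
\E\langle Tf_k^\sigma,h_k^\sigma\rangle
&=\sum_{x,y}w_k(x)v_k(y)\,\langle T(\delta_x*\xi_k*\delta_y),\delta_x*\eta_k*\delta_y\rangle\\
&=\sum_{x}w_k(x)\,\langle T\lambda_p(x)\xi_k,\lambda_{p'}(x)\eta_k\rangle=\langle S_k\xi_k,\eta_k\rangle.
\end{align*}
By \eqref{test}, we can fix $\sigma$ so that $f_k:=f_k^\sigma$ and $h_k:=h_k^\sigma$ satisfy
\begin{equation}\label{large}
\re\langle Tf_k,h_k\rangle>c.
\end{equation}

\vskip 2mm
\underline{Step 3: Moduli and supports.}
As \eqref{product} is injective, the sets $xD_ky$, for $(x,y)\in F_k\times E_k$, are pairwise disjoint. Therefore
$$|f_k|^p=w_k*|\xi_k|^p*v_k=w_{n+1},\qquad |h_k|^{p'}=w_k*|\eta_k|^{p'}*v_k.$$
The first formula shows that all the $f_k$ have the same modulus, namely the unit vector $w_{n+1}^{1/p}$. The second shows that $\|h_k\|_{p'}\leq1$. It also shows that $h_k$ is supported on those products $d_1\cdots d_n$ for which
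$$d_k\in\supp\eta_k\qquad\text{and}\qquad d_j\in\supp\xi_j\quad(j\neq k).$$
Since $\supp\xi_k\cap\supp\eta_k=\emptyset$ for each $k$, the functions $h_1,\ldots,h_n$ have disjoint supports.

Lemma \ref{signs} and \eqref{large} now give $cn\leq n^{1/2+1/p'}\|T\|$, that is,
$$c\leq n^{1/2-1/p}\,\|T\|.$$
As $p<2$ and $n$ was arbitrary, this is a contradiction.
\end{proof}

\begin{remark}
For abelian $G$ we have $\Co(T)=\{T\}$, and the theorem says that $\nu(T)=0$. Taking $G=\Z$ and $D=n\Z$, we find that the Riemann sums $\frac1n\sum_{j=1}^nm(\theta+2\pi j/n)$ of any Fourier multiplier $m$ of $\ell^p(\Z)$, $p\neq2$, converge to the mean of $m$ in the multiplier norm. Theorem \ref{key} is thus a non-commutative relative of the theorem of Lebedev and Olevskii \cite{LO} that such multipliers are, after correction on a null set, continuous almost everywhere.
\end{remark}

\section{Simplicity of $CV_p(G)$ and $PM_p(G)$ for C*-Simple Groups}

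We first record a standard property of boundaries, of the kind used in \cite{Ha,Ke}.

\begin{lemma}\label{cover}
Let $X$ be a $G$-boundary, let $U\subset X$ be open and non-empty, and let $\eps>0$. There is a finitely supported probability measure $\mu$ on $G$ such that
$$\sum_{t\in G}\mu(t)\one_{tU}(x)\geq1-\eps\qquad(x\in X).$$
\end{lemma}

\begin{proof}
Pick $x_0\in U$ and a continuous function $\phi$ with $0\leq\phi\leq\one_U$ and $\phi(x_0)=1$. Write $\phi_t(x)=\phi(t^{-1}x)$. It is enough to show that $0$ lies in the norm-closed convex hull of the functions $1-\phi_t$ $(t\in G)$.

If not, the Hahn--Banach theorem gives a real measure $m$ with $\inf_t\int(1-\phi_t)\,dm>0$. The integrands are non-negative, so the same holds with $m$ replaced by the probability measure $|m|/\|m\|$. This is impossible, because some net of translates of that measure converges to $\delta_{x_0}$.
\end{proof}

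The next proposition is valid for all $1<p<\infty$. It passes from separated sets back to the whole group.

\begin{proposition}\label{powers}
Let $N$ be a finite normal subgroup of $G$ such that $G/N$ is C*-simple. Let $1<p<\infty$, and suppose that the kernel of $S\in CV_p(G)$ vanishes on $N$. Then
$$\inf\{\|S_1\|:S_1\in\Co(S)\}\leq|N|^2\,\nu(S).$$
\end{proposition}

\begin{proof}
Theorem \ref{kk}, applied to $G/N$, gives a $G$-boundary $X$ in which every point has stabiliser $N$. Fix $x_0\in X$ and a non-empty finite set $F\subset G$. Choose an open neighbourhood $U$ of $x_0$ such that $sU\cap U=\emptyset$ for all $s\in F^{-1}F\setminus N$, and put
$$D=\{g\in G:gx_0\in U\}.$$
This set is a union of cosets of $N$. We claim that
\begin{equation}\label{corner}
\|P_DSP_D\|\leq|N|^2\|S\|_F.
\end{equation}

Observe first that a set $D_0\subset D$ which meets each coset of $N$ at most once is $F$-separated. Indeed, suppose that $s_1d_1=s_2d_2$, with $s_i\in F$ and $d_i\in D_0$. Then $s_2^{-1}s_1U\cap U\neq\emptyset$, so $s_2^{-1}s_1\in N$. Hence $d_1$ and $d_2$ lie in the same coset, which forces $d_1=d_2$ and $s_1=s_2$.

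Now let $\xi,\eta\in c_{00}(G)$ be supported in $D$. Form a random set $D_0$ by choosing one point, uniformly and independently, from each coset of $N$ that meets $\supp\xi\cup\supp\eta$. Two points lying in different such cosets are both chosen with probability $|N|^{-2}$. For two points in the same coset, the matrix entry of $S$ is zero by \eqref{matrix}. Thus
$$\langle S\xi,\eta\rangle=|N|^2\,\E\langle P_{D_0}SP_{D_0}\xi,\eta\rangle,$$
and \eqref{corner} follows.

Let $\eps>0$, take $\mu$ from Lemma \ref{cover}, and write $Q_t=\id-P_{tD}$. Since $g\in tD$ if and only if $gx_0\in tU$, we have $\sum_t\mu(t)\one_{G\setminus tD}\leq\eps$ on $G$. So, for $1<q<\infty$ and $\zeta\in\ell^q(G)$,
\begin{equation}\label{tails}
\sum_t\mu(t)\|Q_t\zeta\|_q\leq\Big(\sum_t\mu(t)\|Q_t\zeta\|_q^q\Big)^{1/q}\leq\eps^{1/q}\|\zeta\|_q.
\end{equation}
Because $P_{tD}=\lambda_p(t)P_D\lambda_p(t)^{-1}$, we can write
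$$S^t=\lambda_p(t)P_DSP_D\lambda_p(t)^{-1}+S^tQ_t+Q_tS^tP_{tD}.$$
For unit vectors $\xi\in\ell^p(G)$ and $\eta\in\ell^{p'}(G)$, this gives
$$|\langle S^t\xi,\eta\rangle|\leq\|P_DSP_D\|+\|S\|\big(\|Q_t\xi\|_p+\|Q_t\eta\|_{p'}\big).$$
Summing against $\mu$, and using \eqref{corner} and \eqref{tails}, we conclude that
$$\Big\|\sum_t\mu(t)S^t\Big\|\leq|N|^2\|S\|_F+(\eps^{1/p}+\eps^{1/p'})\|S\|.$$
As $\eps$ and $F$ were arbitrary, the result follows.
\end{proof}

For a finite normal subgroup $N$ of $G$ we put
$$Z_N=\{\lambda_p(z):z\in\ell^1(N),\ z^t=z\ (t\in G)\}.$$
For such $z$ we have $z*\xi=\xi*z$, so $\lambda_p(z)$ is a linear combination of right translations. Hence $Z_N$ is central in $CV_p(G)$.

\begin{theorem}\label{dixmier}
Let $N$ be a finite normal subgroup of $G$ such that $G/N$ is C*-simple, and let $1<p<\infty$ with $p\neq2$. Then, for every $T\in CV_p(G)$, the set $\overline{\Co(T)}$ contains an element of $Z_N$. If $N=\{e\}$, that element is $\tau(T)\id$.
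\end{theorem}

\begin{proof}
The centraliser of $N$ is a normal subgroup of finite index in $G$. Let $T_1\in\Co(T)$ be the average of the operators $T^t$ over a transversal for it. The restriction $z$ of the kernel of $T_1$ to $N$ is then invariant under conjugation by $G$, so $\lambda_p(z)\in Z_N$.

Put $T_0=T_1-\lambda_p(z)$. The kernel of every element of $\Co(T_0)$ vanishes on $N$, and in particular $\tau(T_0)=0$. By Theorem \ref{key}, $\Co(T_0)$ contains operators $S$ with $\nu(S)$ arbitrarily small. Since $\Co(S)\subset\Co(T_0)$, Proposition \ref{powers} shows that $0\in\overline{\Co(T_0)}$. Therefore
$$\lambda_p(z)\in\lambda_p(z)+\overline{\Co(T_0)}=\overline{\Co(T_1)}\subset\overline{\Co(T)}.$$
When $N=\{e\}$ we have $z=\tau(T)\delta_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For a $G$-invariant set $\Omega\subset\widehat N$, the idempotent $\lambda_p(z_\Omega)$ belongs to $Z_N$, so $\A\lambda_p(z_\Omega)$ is an ideal of $\A$.

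Let $\mathcal O_1,\ldots,\mathcal O_m$ be the orbits of $G$ on $\widehat N$, and put $E_j=\lambda_p(z_{\mathcal O_j})$. The minimal central idempotents of $\ell^1(N)$ form a basis of its centre, and $G$ permutes them. Hence $E_1,\ldots,E_m$ are orthogonal idempotents which sum to $\id$ and span $Z_N$.

Let $I$ be an ideal of $\A$. Then $I=\bigoplus_jIE_j$, so it is enough to prove that $E_j\in I$ whenever $IE_j\neq\{0\}$. In that case, multiplying by a translation, we find $T\in IE_j$ with $\tau(T)\neq0$. The set $\overline{\Co(T)}$ is contained in $\A E_j$, so by Theorem \ref{dixmier} it contains $cE_j$ for some $c\in\C$. Here $c\neq0$, because $c\tau(E_j)=\tau(T)$. The invertible elements of the unital Banach algebra $\A E_j$ form an open set containing $cE_j$, and so one of them lies in $\Co(T)\subset I$. Thus $E_j\in I$.
\end{proof}

The remaining implication in Theorem \ref{thm1} needs only finitely supported kernels. It is an interpolation argument of the kind indicated in the introduction of \cite{Ph}.

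\begin{proposition}\label{converse}
Let $1<p<\infty$, and suppose that $\tau(T)\id\in\overline{\Co(T)}$ for all $T\in CV_p(G)$. Then $G$ is C*-simple.
\end{proposition}

\begin{proof}
Let $f\in c_{00}(G)$ satisfy $f(e)=0$, let $\eps>0$, and put $h=|f|+|\check f|$. There is a convex combination $h_1=\sum_t\mu(t)h^t$ with $\|\lambda_p(h_1)\|<\eps$. As $\check h_1=h_1$, we also have $\|\lambda_{p'}(h_1)\|<\eps$, and the Riesz--Thorin theorem gives $\|\lambda_2(h_1)\|<\eps$. Since $|\sum_t\mu(t)f^t|\leq h_1$ pointwise, it follows that $\|\sum_t\mu(t)\lambda_2(f)^t\|<\eps$.

By density, $\tau(T)\id\in\overline{\Co(T)}$ for all $T\in C^*_r(G)$. Every non-zero closed ideal of $C^*_r(G)$ contains an element of non-zero trace, and therefore contains $\id$.
\end{proof}

We end this section with derivations. The fixed point step below adapts the proof of \cite[Proposition 3.1]{W}. It determines a derivation only on $PF_p(G)$, and Theorem \ref{thm1} is what controls it on the rest of the algebra.

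\begin{proposition}\label{deriv}
Let $G$ be C*-simple, let $1<p<\infty$ with $p\neq2$, and let $\A$ be a weak*-closed algebra with $PM_p(G)\subset\A\subset CV_p(G)$. Then every derivation $\Delta\colon\A\to\A$ is inner.
\end{proposition}

\begin{proof}
Being simple and unital, $\A$ is semisimple. Derivations of semisimple Banach algebras are continuous \cite{JS}, so $\Delta$ is bounded.

Put $b(t)=\Delta(\lambda_p(t))\lambda_p(t)^{-1}$. Then $b$ is bounded, and $b(st)=b(s)+b(t)^s$. Hence $t\cdot S=S^t+b(t)$ defines an action of $G$ on the weak*-closed convex hull $K\subset\A$ of $b(G)$. The map $S\mapsto S\delta_e$ is injective and weak*-to-weak continuous. It identifies $K$ with a weakly compact convex subset of $\ell^p(G)$, on which $G$ acts by the affine isometries $\alpha\mapsto\alpha^t+b(t)\delta_e$. The Ryll-Nardzewski theorem gives a fixed point $S\in K$, which means that $\Delta(\lambda_p(t))=S\lambda_p(t)-\lambda_p(t)S$ for all $t$.

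The bounded derivation $\Delta_0(T)=\Delta(T)-(ST-TS)$ vanishes on $\lambda_p(G)$, so it commutes with left and right multiplication by translations. The bounded functional $\tau\circ\Delta_0$ is therefore constant on each set $\overline{\Co(T)}$, and it vanishes at $\id$. By Theorem \ref{dixmier} it is zero. Thus
$$\tau(\lambda_p(s)\Delta_0(T))=\tau(\Delta_0(\lambda_p(s)T))=0\qquad(s\in G,\ T\in\A),$$
and so $\Delta_0=0$.
\end{proof}

\section{Proper Ideals from Normal $FC$-Subgroups}

Let $A$ be an amenable subgroup of $G$, and fix a set $\Tr$ of representatives for the cosets $tA$. For $T\in CV_p(G)$ with kernel $\alpha$, define $\alpha_t\in\ell^2(A)$ by $\alpha_t(a)=\alpha(ta)$. If $f\in c_{00}(A)$ is regarded as a function on $G$, then \eqref{matrix} gives
\begin{equation}\label{cosets}
(Tf)(ta)=(\alpha_t*f)(a)\qquad(t\in\Tr,\ a\in A).
\end{equation}
The first lemma follows the transference argument behind Herz's inclusion $CV_p(A)\subset CV_2(A)$ for amenable groups \cite{He}.

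\begin{lemma}\label{transfer}
Let $1<p<\infty$, let $T\in CV_p(G)$ have kernel $\alpha$, and let $f_1,\ldots,f_n\in c_{00}(A)$. Then
$$\sum_{t\in\Tr}\Big(\sum_{k=1}^n\|\alpha_t*f_k\|_2^2\Big)^{p/2}\leq\|T\|^p\Big(\sum_{k=1}^n\|f_k\|_2^2\Big)^{p/2}.$$
\end{lemma}

\begin{proof}
Let $\pi$ be the representation of $A$ by left translation on $H=\ell^2(A)^n$, and put $f=(f_1,\ldots,f_n)\in H$. Take $h_t\in c_{00}(A)^n$ $(t\in\Tr)$, with only finitely many non-zero. Given a finite set $\Phi\subset A$, define $\tilde f,\tilde h\colon G\to H$ by
$$\tilde f(a)=\pi(a^{-1})f,\qquad\tilde h(ta)=\pi(a^{-1})h_t\qquad(a\in\Phi,\ t\in\Tr),$$
and by zero elsewhere. Inequality \eqref{mz} for these functions reads
$$\Big|\sum_{t\in\Tr}\sum_{a\in A}|a\Phi\cap\Phi|\,\alpha_t(a)\,(\pi(a)f\,|\,h_t)\Big|\leq|\Phi|\,\|T\|\,\|f\|\Big(\sum_t\|h_t\|^{p'}\Big)^{1/p'}.$$
The inner product on the left vanishes for all but finitely many pairs $(t,a)$. Dividing by $|\Phi|$, and letting $\Phi$ run through a F{\o}lner net, we get
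$$\Big|\sum_t(\alpha_t*f\,|\,h_t)\Big|\leq\|T\|\,\|f\|\Big(\sum_t\|h_t\|^{p'}\Big)^{1/p'}.$$
The lemma follows by duality.
\end{proof}

In particular, convolution by $\alpha_t$ defines an element of $vN(A)$ of norm at most $\|T\|$. For $p<2$, only finitely many cosets matter, uniformly in $f$.

\begin{lemma}\label{tight}
Let $1<p<2$, let $T\in CV_p(G)$ have kernel $\alpha$, and let $\eps>0$. There is a finite set $E\subset\Tr$ such that
$$\sum_{t\in\Tr\setminus E}\|\alpha_t*f\|_2^p\leq\eps^p\|f\|_2^p\qquad(f\in c_{00}(A)).$$
\end{lemma}

\begin{proof}
Otherwise we can choose, one after another, pairwise disjoint finite sets $E_k\subset\Tr$ and functions $f_k\in c_{00}(A)$ with $\|f_k\|_2=1$ and $\sum_{t\in E_k}\|\alpha_t*f_k\|_2^p>\eps^p$. Lemma \ref{transfer} then gives $n\eps^p\leq n^{p/2}\|T\|^p$ for every $n$, which is false.
\end{proof}

\begin{proposition}\label{proper}
Let $1<p<\infty$ with $p\neq2$, and let $A$ be a normal subgroup of $G$ which is an $FC$-group. Let $I_A$ be the norm-closed ideal of $CV_p(G)$ generated by $\{\id-\lambda_p(a):a\in A\}$. Then $I_A$ is proper. If $A$ is infinite, then $I_A$ is weak*-dense.
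\end{proposition}

\begin{proof}
To prove that $I_A$ is proper we may assume, by transposition, that $p<2$. Let $(\Phi_j)$ be a F{\o}lner net in $A$, and put $f_j=|\Phi_j|^{-1/2}\one_{\Phi_j}$. Then $\langle f_j,f_j\rangle=1$, and $\|f_j-\delta_b*f_j\|_2\to0$ for all $b\in A$. We claim that
\begin{equation}\label{vanish}
\lim_j\,\langle S(\id-\lambda_p(a))Tf_j,f_j\rangle=0\qquad(S,T\in CV_p(G),\ a\in A).
\end{equation}
Granting this, $\id$ is not a finite sum of operators of the form $S(\id-\lambda_p(a))T$. These sums therefore form a proper ideal, and its closure $I_A$ is proper because $CV_p(G)$ is unital.

Let $\alpha$ be the kernel of $T$, and $\beta$ the kernel of $S'\in CV_{p'}(G)$. Write $a_t=t^{-1}at\in A$. We move $S$ to the other side of the pairing and split the sum over the cosets of $A$. By \eqref{cosets} and the Cauchy--Schwarz inequality,
\begin{equation}\label{split}
|\langle S(\id-\lambda_p(a))Tf_j,f_j\rangle|\leq\sum_{t\in\Tr}\|(\delta_e-\delta_{a_t})*\alpha_t*f_j\|_2\,\|\beta_t*f_j\|_2.
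\end{equation}
Lemma \ref{transfer}, applied to $S'$, gives $\sum_t\|\beta_t*f_j\|_2^{p'}\leq\|S\|^{p'}$. Let $\eps>0$, and take $E$ from Lemma \ref{tight}. By H\"older's inequality, the terms of \eqref{split} with $t\notin E$ have sum at most $2\eps\|S\|$, for every $j$.

It remains to show that each of the finitely many terms with $t\in E$ tends to zero. Let $L\in vN(A)$ be convolution by $\alpha_t$. Let $C$ be the conjugacy class of $a_t$ in $A$, which is finite. On $\ell^2(A)$, the positive operator
$$W=\sum_{b\in C}(\id-\lambda_2(b))^*(\id-\lambda_2(b))$$
is central in $vN(A)$. Hence
$$\|(\id-\lambda_2(a_t))Lf_j\|_2^2\leq(WLf_j\,|\,Lf_j)=\|LW^{1/2}f_j\|_2^2\leq\|T\|^2\sum_{b\in C}\|f_j-\delta_b*f_j\|_2^2\to0.$$
Since $\|\beta_t*f_j\|_2\leq\|S\|$, this proves \eqref{vanish}.

Finally, suppose that $(a_n)$ is a sequence of distinct elements of $A$. The isometries $\lambda_p(a_n)$ tend to zero entrywise, and hence in the weak*-topology. So the weak*-closure of $I_A$, which is an ideal, contains $\id$.
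\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Suppose that a normal subgroup $M$ of $G$ is not ICC. Then $A=FC(M)$ is a non-trivial $FC$-group. It is characteristic in $M$, and hence normal in $G$. By Proposition \ref{proper}, $I_A$ is a non-zero proper ideal of $CV_p(G)$.

(ii) We distinguish two cases.

\vskip 2mm
\underline{Case 1: $R$ is finite.}
The group $R$ is normal in the Zariski closure of $G$, and the quotient of that closure by $R$ is an affine algebraic group. Thus $G/R$ is linear. Its amenable radical is trivial, so it is C*-simple. By Theorem \ref{thm2}, every ideal of $CV_p(G)$ is generated by a central idempotent, and is therefore weak*-closed. Moreover, $CV_p(G)$ is simple exactly when $\widehat R$ consists of a single $G$-orbit. Since the trivial representation is fixed by $G$, this happens exactly when $R=\{e\}$.

\vskip 2mm
\underline{Case 2: $R$ is infinite.}
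By the Tits alternative $R$ is virtually solvable. Its largest solvable normal subgroup $R_0$ has finite index, and so is infinite. Let $A$ be the last infinite term of the derived series of $R_0$. This subgroup is characteristic in $R$, and hence normal in $G$. Its commutator subgroup is finite, so $A$ is an $FC$-group. By Proposition \ref{proper}, $I_A$ is a proper, norm-closed, weak*-dense ideal. Thus $CV_p(G)$ is not simple, and it has a norm-closed ideal that is not weak*-closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} J.\ Bourgain and L.\ Tzafriri, Invertibility of `large' submatrices with applications to the geometry of Banach spaces and harmonic analysis, \textit{Israel J.\ Math.} \textbf{57} (1987), 137--224.

\bibitem{BKKO} E.\ Breuillard, M.\ Kalantar, M.\ Kennedy and N.\ Ozawa, C*-simplicity and the unique trace property for discrete groups, \textit{Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.} \textbf{126} (2017), 35--71.

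\bibitem{DGO} F.\ Dahmani, V.\ Guirardel and D.\ Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \textit{Mem.\ Amer.\ Math.\ Soc.} \textbf{245} (2017), no.\ 1156.

\bibitem{Di} J.\ Dixmier, Les anneaux d'op\'erateurs de classe finie, \textit{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} \textbf{66} (1949), 209--261.

\bibitem{F} C.\ Fefferman, The multiplier problem for the ball, \textit{Ann.\ of Math.} \textbf{94} (1971), 330--336.

\bibitem{GT} E.\ Gardella and H.\ Thiel, Isomorphisms of algebras of convolution operators, \textit{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} \textbf{55} (2022), 1433--1471.

\bibitem{Ha} U.\ Haagerup, A new look at C*-simplicity and the unique trace property of a group, in \textit{Operator Algebras and Applications}, Abel Symp.\ \textbf{12}, Springer, 2016.

\bibitem{HP} S.\ Hejazian and S.\ Pooya, Simple reduced $L^p$ operator crossed products with unique trace, \textit{J.\ Operator Theory} \textbf{74} (2015), 133--147.

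\bibitem{He} C.\ Herz, The theory of $p$-spaces with an application to convolution operators, \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{154} (1971), 69--82.

\bibitem{JS} B.\ E.\ Johnson and A.\ M.\ Sinclair, Continuity of derivations and a problem of Kaplansky, \textit{Amer.\ J.\ Math.} \textbf{90} (1968), 1067--1073.

\bibitem{KK} M.\ Kalantar and M.\ Kennedy, Boundaries of reduced C*-algebras of discrete groups, \textit{J.\ Reine Angew.\ Math.} \textbf{727} (2017), 247--267.

\bibitem{Ke} M.\ Kennedy, An intrinsic characterization of C*-simplicity, \textit{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} \textbf{53} (2020), 1105--1119.

\bibitem{LO} V.\ Lebedev and A.\ Olevskii, $L^p$-Fourier multipliers with bounded powers, \textit{Izv.\ Math.} \textbf{70} (2006), 549--585.

\bibitem{MZ} J.\ Marcinkiewicz and A.\ Zygmund, Quelques in\'egalit\'es pour les op\'erations lin\'eaires, \textit{Fund.\ Math.} \textbf{32} (1939), 115--121.

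\bibitem{Ph} N.\ C.\ Phillips, Simplicity of reduced group Banach algebras, arXiv:1909.11278.

\bibitem{Po} R.\ T.\ Powers, Simplicity of the C*-algebra associated with the free group on two generators, \textit{Duke Math.\ J.} \textbf{42} (1975), 151--156.

\bibitem{Ti} J.\ Tits, Free subgroups in linear groups, \textit{J.\ Algebra} \textbf{20} (1972), 250--270.

\bibitem{W} J.\ T.\ White, Weak*-simplicity of convolution algebras on discrete groups, arXiv:2309.15570.

\end{thebibliography}

\end{document}
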